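\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremMain}{Theorem~\ref{th:main}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
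\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title{Isomonodromic Deformations and Parameterized\\ Galois Groups for Arbitrary Structural Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bl\'azquez-Sanz, Casale and D\'iaz Arboleda proved that isomonodromic deformations determine the parameterized Galois group of a connection whose Galois group is simple. We extend this theorem to all linear algebraic groups: the characteristic variety of the parameterized Galois group is an explicit union of conormal spaces to intersections of isomonodromy foliations. This gives the exact order of growth of the transcendence degree of the derivatives of the solutions with respect to the parameters. The same order of growth holds at every point of a Zariski open set of parameters, even at points where the classical Galois group collapses. For Gauss hypergeometric equation we find the leading term at every value of the parameters.
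\end{abstract}

\section{Introduction}

The solutions of a linear differential system with parameters can be differentiated with respect to those parameters. The algebraic relations among these derivatives are governed by the parameterized Galois group, a differential algebraic group introduced by P.~Landesman~\cite{Lan} and by P.~Cassidy and M.F.~Singer~\cite{CS}. Each isomonodromic deformation of the system provides some of the relations \cite{CS,GO}.

In \cite[Theorem~3.23]{BCD}, D.~Bl\'azquez-Sanz, G.~Casale and J.S.~D\'iaz Arboleda prove a converse. If a principal connection $\D$ with parameters has simple structural group and full Galois group, then it has a biggest isomonodromic deformation, and $\Gal_\infty(\D)$ is the group of gauge symmetries of that deformation. The proof rests on the classification theorems of Kiso~\cite{Kiso} and Cassidy~\cite{Cas}, and the statement concerns the generic value of the parameters.

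Other classes of groups have been treated for equations in one variable: reductive groups~\cite{MOS2}, groups with constant reductive quotient~\cite{MOS1}, products of two completely reducible operators~\cite{HMO}, and equations of order three~\cite{MO}. Closest to our point of view is the work of C.~Arreche~\cite{Arr} on equations of order two, where the unipotent radical is computed from the directions in which the reductive quotient is isomonodromic. As for special values of the parameters, the specialization theorems of \cite{CD,FW} give many values at which the Galois group keeps its generic size. The set of such values need not contain a Zariski open set.

Here we remove the hypotheses on the structural group and on the Galois group, and we pass from the generic value of the parameters to individual values. The numbers of variables and of parameters are arbitrary, and irregular singularities are allowed.

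In place of the Kiso--Cassidy classification we use algebras with polynomial identities. The use of Shirshov's height theorem~\cite{Shi} to measure growth by eigenvalues comes from the study of the Gelfand--Kirillov dimension of representable algebras by Markov and Belov, see~\cite{BBL}. Our chains are modeled on the condition in the formula of Giambruno and Zaicev for the PI-exponent~\cite{GZ}.

\subsection{Summary}

\subsubsection{Galois groups of a connection with parameters}

In Section~\ref{sec:2} we consider a principal connection $\D$ along the fibers of $\rho\colon B\to S$. Its $k$-th prolongation with respect to the parameters has a generic Galois group $\Gal_k(\D)$, and a Galois group $H_{s,k}$ on each fiber $B_s$. The dimension of $H_{s,k}$ is the transcendence degree over $\C(B_s)$ of the Taylor coefficients of order $\le k$, at $s$, of a fundamental matrix.

\subsubsection{Isomonodromic deformations}

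Let $V$ be the Lie algebra of the classical Galois group $\Gal_0(\D)$, and let $V_i$ be its distinct composition factors under the adjoint action. Each $V_i$ corresponds to an irreducible connection, which has a biggest foliation $\F_i$ of isomonodromic paths (on an \'etale cover of an open subset of~$S$). For a submodule $M\subset V$, let $e_iM$ be the smallest submodule of $M$ such that $V_i$ does not occur in $M/e_iM$. We call $(i_1,\dots,i_l)$ a \emph{chain} if $e_{i_1}\cdots e_{i_l}V\ne0$. The chains depend only on the classical Galois group. Section~\ref{sec:3} contains the main result, in which $\asymp$ means that the ratio lies between two positive constants for $k\ge1$.

\begin{TheoremMain}
Let $\D$ be a principal connection with parameters in $S$, with any linear algebraic structural group and with $V\neq0$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] The characteristic variety of $\Gal_\infty(\D)$ is the union of the conormal spaces $(\F_{i_1}\cap\dots\cap\F_{i_l})^\perp$ over all chains. In particular, for large $k$, $\dim\Gal_k(\D)$ is a polynomial in $k$ of degree
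\[q=\max_{\rm chains}\ \operatorname{codim}(\F_{i_1}\cap\dots\cap\F_{i_l}).\]
\item[$(b)$] For every $s\in S$ there is an integer $q(s)\le q$ such that $1+\dim H_{s,k}\asymp k^{q(s)}$.
\item[$(c)$] We have $q(s)=q$ on a dense Zariski open subset of $S$. This holds on all of $S$ if $\rho$ is a locally trivial topological fibration and the connections $\D_s$ have regular singularities.
\end{itemize}
\end{TheoremMain}

If $V=0$ the solutions are algebraic and all these groups are finite. For simple groups, part~(a) gives back the theorem of~\cite{BCD} (Corollary~\ref{cor:simple}).

Two natural strengthenings are false. In general, isomonodromy and the classical Galois group do not determine $\Gal_\infty(\D)$, nor even the leading coefficient of $\dim\Gal_k(\D)$ (Example~\ref{ex:mult}). Also, $q(s)<q$ can occur (Example~\ref{ex:deg}). We do not prove that $\dim H_{s,k}/k^{q(s)}$ always converges.

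\subsubsection{Gauss hypergeometric equation}

In Section~\ref{sec:4} we show that for Gauss equation $\dim H_{s,k}=k^3/(2e)+O(k^2)$ at every $s\in\C^3$, with an explicit $e\in\{1,2,4,8\}$. This includes the reducible equations and those of Schwarz's list. Appendix~\ref{ap} compares formal and rational linear relations, and provides the open set of part~(c).

\section{Galois groups of a connection with parameters}\label{sec:2}

\subsection{The generic group}

Let $\rho\colon B\to S$ be a smooth surjective morphism, with connected fibers, of smooth irreducible affine complex varieties. Let $G\subset\GL_n(\C)$ be an algebraic group, $P\to B$ a principal $G$-bundle, and $\D$ a flat $G$-invariant connection along the fibers of $\rho$, without poles on $B$.

The groups we study are unchanged by \'etale base change on $S$, and by shrinking $B$ as long as the relevant fiber stays nonempty. Near any given point of $S$ we may thus assume the following: $S$ has \'etale coordinates $t=(t_1,\dots,t_m)$; $\rho$ has a section $\tau$; there are functions $x=(x_1,\dots,x_r)$ vanishing on $\tau$ such that $(x,t)$ are \'etale coordinates on $B$; and the vector bundle associated to $P$ is trivial. We write $\partial_j=\partial/\partial t_j$, $E=\C(S)$ and $K=\C(B)$. Expansion along $\tau$ embeds $\C[B]$ in $\C[S][[x]]$. The connection becomes an integrable system with a distinguished solution:
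\[\frac{\partial U}{\partial x_i}=A_iU,\qquad A_i\in\mathfrak{gl}_n(\C[B]),\qquad U\in\GL_n(\C[S][[x]]),\qquad U|_{x=0}=1.\]

The entries of the $\partial^\alpha U$ generate a parameterized Picard--Vessiot extension of $K$ with constants $E$; see \cite{GGO} for the theory over such constants. Let $\G$ be its Galois group. A matrix $g$ over a differential extension of $E$ belongs to $\G$ if it is invertible and $Ug$ satisfies all the differential polynomial relations of $U$ over $K$. The Zariski closure $\G_k$ of the $k$-jets of $\G$ is the classical Galois group of the $k$-th prolongation. The groups $\G$ and $\G_k$ are the restrictions to $\tau$ of the group bundles $\Gal_\infty(\D)$ and $\Gal_k(\D)$ \cite[Appendix~B]{BCD}, and we identify them.

The Lie algebra of $\G$ is defined by linear differential equations over $E$, and those of order $\le k$ define $\Lie\G_k$. The \emph{characteristic variety} $\Char\G$ is the set of covectors $\xi\in\bar E^m$ at which the principal symbols of all these equations have a common nonzero solution in $\mathfrak{gl}_n(\bar E)$. By Hilbert's theorem, $\dim\G_k$ is for large $k$ a polynomial of degree $\dim\Char\G$. This degree is the differential type of $\G$.

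\subsection{The group at a value of the parameters}

Fix $s\in S$ and center $t$ at $s$. Let $O=\C[[t]]$, with maximal ideal $\m$ and fraction field $F\supset E$, and fix $\bar E\subset\bar F$. Put $K_s=\C(B_s)$. Expansion in $t$ embeds $\C[B]$ in $\C[B_s][[t]]$ and gives $U=\sum U_\alpha(x)t^\alpha$.

The $U_\alpha$ with $|\alpha|\le k$ generate a Picard--Vessiot extension of $K_s$, with group $H_{s,k}$. Let $\mathcal L_s$ be the union of these extensions. Its Galois group acts coefficientwise on $\mathcal L_s[[t]]$, by $U\mapsto Ug$. This realizes it as a group $H_s\subset\GL_n(O)$ whose image modulo $\m^{k+1}$ is $H_{s,k}$. We put
\[\h_s=\varprojlim\Lie H_{s,k}\subset\mathfrak{gl}_n(O).\]
Let $\A_s\subset\End_O(\mathfrak{gl}_n(O))$ be the $\m$-adic closure of the $\C$-span of $\Ad H_s$. This algebra contains $\ad\h_s$ and preserves $\h_s$.

A linear differential equation over $\bar F$ defines an $\m$-adically closed subspace of $O^N$: expand its coefficients in a basis over $F$ and clear denominators. Hence a subset of $O^N$ and the closure of its span satisfy the same homogeneous linear differential equations.

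\begin{Lemma}\label{lm:generic}
For every $s$ we have $H_s\subset\G(F)$, $\h_s\subset(\Lie\G)(F)$ and $\dim H_{s,k}\le\dim\G_k$. For very general $s$, the linear differential equations of $\h_s$ are exactly those of $\Lie\G$.
\end{Lemma}

\begin{proof}
The action on $\mathcal L_s[[t]]$ commutes with the $\partial_j$ and fixes $\C[B]$, so it preserves the relations of $U$. The same holds for points over the dual numbers. This gives both inclusions. The $k$-jets of the elements of $\h_s$ have rank $\dim H_{s,k}$ at $t=0$. Their rank over $F$ therefore lies between $\dim H_{s,k}$ and $\dim\G_k$.

All the data are defined over a countable algebraically closed field $C_0\subset\C$. If $s$ is generic over $C_0$, then $H_{s,k}$ and $\G_k$ are obtained by extension of constants from the same Galois group over $C_0(S)\simeq C_0(s)$. Their dimensions agree, so the $k$-jets of $\h_s$ span $\Lie\G_k\otimes F$ for all $k$.
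\end{proof}

\begin{Lemma}\label{lm:fg}
For every $s$, the Lie algebra $\h_s$ has a dense finitely generated subalgebra.
\end{Lemma}

\begin{proof}
Let $R$ be the quotient of $H_{s,0}$ by its unipotent radical. The kernel $N_k$ of $H_{s,k}\to R$ is unipotent. The representations of $H_{s,k}$ form a full subcategory of the flat vector bundles on $B_s$, see~\cite{Katz}. So, for a simple $R$-module $W$ with associated flat bundle $\mathcal W$,
\[\Hom_R\big(N_k^{\rm ab},W\big)=H^1(H_{s,k},W)\hookrightarrow H^1_{\rm dR}(B_s,\mathcal W).\]
The algebraic de Rham cohomology of a flat bundle is finite-dimensional \cite[Theorem~3.2.3]{HTT}. Only the finitely many composition factors of the $H_{s,0}$-module $\mathfrak{gl}_n(\C)$ can occur in $N_k^{\rm ab}$. Thus $\dim N_k^{\rm ab}$ is bounded, and the surjections $N_{k+1}^{\rm ab}\to N_k^{\rm ab}$ are bijective from some $k_0$ on. Lift bases of $N_{k_0}^{\rm ab}$ and of $\Lie R$ to $\h_s$. A nilpotent Lie algebra is generated by any set that spans its abelianization, so these lifts generate every $\Lie H_{s,k}$.
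\end{proof}

\begin{Definition}
The point $s$ is \emph{non-degenerate} if every homogeneous linear differential equation of order $\le1$ over $F$ (equivalently, over $\bar F$) that holds on $\Ad H_s$ also holds on $\Ad\G$.
\end{Definition}

This condition concerns the whole Taylor expansion at $s$. It can hold even when $H_{s,0}$ is trivial. The next statement is proved in Appendix~\ref{ap}.

\begin{Proposition}\label{pr:nondeg}
The set of non-degenerate points contains a dense Zariski open subset of $S$. It is all of $S$ if $\rho$ is a locally trivial topological fibration and the $\D_s$ have regular singularities.
\end{Proposition}

\section{The characteristic variety of the Galois group}\label{sec:3}

\subsection{Chains}

Let $\B$ be a finite-dimensional algebra over an algebraically closed field, and $W$ a finite-dimensional module with distinct composition factors $W_i$. For a submodule $M$, let $e_iM$ be the smallest submodule of $M$ such that $W_i$ is not a composition factor of $M/e_iM$. The operator $e_i$ preserves inclusions and sums, and $e_ie_i=e_i$.

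\begin{Definition}
A nonempty sequence $(i_1,\dots,i_l)$ is a \emph{chain} of $W$ if $e_{i_1}\cdots e_{i_l}W\ne0$.
\end{Definition}

A nonempty sequence obtained from a chain by omitting or repeating terms is again a chain. An idempotent $\pi\in\B$ kills a module if and only if it kills all its composition factors. Hence $\B\pi M$ is the sum of the $e_iM$ with $\pi W_i\neq0$. By iteration, for idempotents $\pi_1,\dots,\pi_l$,
\begin{equation}\label{eq:chain}
\pi_1\B\pi_2\cdots\B\pi_lW\ne0\iff\text{some chain $(i_1,\dots,i_l)$ has $\pi_jW_{i_j}\ne0$ for all $j$.}
\end{equation}

\subsection{Linear spaces of power series}

Let $L\subset\bar F^N$ be a $\C$-subspace. The $N$ coordinates generate a submodule $\mathcal M(L)$ of $\Hom_\C(L,\bar F)$ over the ring of operators $\bar F[\partial_1,\dots,\partial_m]$. Let $\Char L\subset\bar F^m$ be its characteristic variety. This is the characteristic variety of the system of all linear differential equations of $L$.

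If $L'\subset L$, then $\mathcal M(L')$ is a quotient of $\mathcal M(L)$. If $L'$ is the image of $L$ under an $\bar F$-linear map, then $\mathcal M(L')$ is a submodule of $\mathcal M(L)$. In both cases $\Char L'\subset\Char L$. Since $\mathcal M(L_1+L_2)$ embeds in $\mathcal M(L_1)\oplus\mathcal M(L_2)$, we also have $\Char(L_1+L_2)=\Char L_1\cup\Char L_2$.

For $0\neq L\subset O^N$, let $h_L(k)$ be the dimension of the image of $L$ modulo $\m^{k+1}$. It is at most the rank over $F$ of the $k$-jets of $L$, which is the Hilbert function of $\mathcal M(L)$. Thus
\begin{equation}\label{eq:upper}
h_L(k)\le{\rm const}\cdot k^{\dim\Char L}\qquad(k\ge1).
\end{equation}
For an arbitrary $L$ there is no inequality in the other direction, as the span of the $t_1^{j!}$ shows.

\subsection{Modules over matrix algebras}

Let $\A\subset M_N(O)$ be a unital $\C$-subalgebra and $L\subset O^N$ a nonzero $\A$-submodule. Let $\B$ and $W$ be their $\bar F$-spans. For each composition factor $W_i$ of the $\B$-module $W$, put
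\[\Omega_i=\operatorname{span}_{\bar F}\{\dd\tr(a|W_i) : a\in\A\}\subset\bar F^m,\qquad \dd f=(\partial_1f,\dots,\partial_mf).\]
The eigenvalues of $a$ on $W_i$ are algebraic over the traces of its powers. Hence $\Omega_i$ is also the span of the differentials of all these eigenvalues. For a chain $I=(i_1,\dots,i_l)$ put $\Omega_I=\Omega_{i_1}+\dots+\Omega_{i_l}$.

\begin{Proposition}\label{pr:alg}
Assume that $L$ has a dense subspace which is a finitely generated module over a finitely generated subalgebra of $\A$. Then
\[\Char L=\bigcup_{I\ {\rm chain}}\Omega_I,\qquad 1+h_L(k)\asymp k^{\dim\Char L}.\]
\end{Proposition}

Given $a_j,b_j\in\A$ and $v\in L$, define a linear map
\[\phi\colon\ \C[X_1,\dots,X_l]\to L,\qquad X_1^{n_1}\cdots X_l^{n_l}\mapsto a_1^{n_1}b_1\cdots a_l^{n_l}b_lv.\]
Let $\mu=(\mu_1,\dots,\mu_l)$ run over the tuples in which $\mu_j\in\bar F$ is an eigenvalue of $a_j$, and let $\pi_{j,\mu_j}\in\B$ be the projector on the generalized eigenspace. Jordan decomposition gives a finite sum
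\begin{equation}\label{eq:jordan}
\phi(f)=\sum_{\mu,\alpha}(\partial_X^\alpha f)(\mu)\,w_{\mu,\alpha},\qquad
w_{\mu,\alpha}=\frac1{\alpha!}(a_1-\mu_1)^{\alpha_1}\pi_{1,\mu_1}b_1\cdots(a_l-\mu_l)^{\alpha_l}\pi_{l,\mu_l}b_lv.
\end{equation}
Different tuples $\mu$ may coincide at $t=0$, and their contributions may then cancel to high order. The next lemma bounds this cancellation by means of a Wronskian.

\begin{Lemma}\label{lm:wronskian}
Suppose that $w_{\lambda,0}\ne0$ for a tuple $\lambda$ such that $\dd\lambda_1,\dots,\dd\lambda_l$ are linearly independent. Then $\Char L$ contains their span, and $h_L(k)\ge ck^l$ for some $c>0$ and all large $k$.
\end{Lemma}

\begin{proof}
Choose a coordinate that does not vanish on $w_{\lambda,0}$. Let $c_{\mu,\alpha}$ be its value on $w_{\mu,\alpha}$, let $\phi'$ be its composition with $\phi$, and let $L'\subset O$ be the image of $\phi'$. It suffices to prove both claims for $L'$.

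\emph{Initial forms.} Let $T\colon\bar F\to\bar F[[\epsilon_1,\dots,\epsilon_m]]$ be the Taylor homomorphism, $Tu=\sum\partial^\alpha u\,\epsilon^\alpha/\alpha!$. The $\bar F$-linear extension of $T\circ\phi'$ to $\bar F[X]$ is
\[\Phi(f)=\sum_{\mu,\alpha}T(c_{\mu,\alpha})\,(\partial_X^\alpha f)(T\mu).\]
Let $d$ bound $|\alpha|$ in this sum. Order multi-indices by degree and then lexicographically, and let $\gamma$ be the largest $\alpha$ with $c_{\lambda,\alpha}\ne0$. Let $\psi$ be the product of the $X_j-\mu_j$ over all $j$ and all eigenvalues $\mu_j\ne\lambda_j$ of $a_j$. Fix $k\ge1$ and put
\[f_\beta=\psi^{k+d+1}(X-\lambda)^{\beta+\gamma},\qquad \beta\in\mathbb N^l,\quad|\beta|\le k.\]
The coefficients of $f_\beta$ are integral over $O$. For $\mu\ne\lambda$ we have $\psi(\mu)=0$, so the corresponding terms of $\Phi(f_\beta)$ have order $>k$ in $\epsilon$. The linear forms $y_j=\dd\lambda_j\cdot\epsilon$ are independent, and
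\begin{equation}\label{eq:initial}
\Phi(f_\beta)=\psi(\lambda)^{k+d+1}\sum_{|\alpha|=|\gamma|}c_{\lambda,\alpha}\,\partial_y^\alpha y^{\beta+\gamma}+(\text{terms of degree}>|\beta|).
\end{equation}
The sum equals $c_{\lambda,\gamma}\frac{(\beta+\gamma)!}{\beta!}y^\beta$ plus lexicographically larger monomials. So the initial forms of the $\Phi(f_\beta)$ are a triangular basis of the polynomials of degree $\le k$ in $y$.

\emph{Characteristic variety.} Let $\xi$ lie in the span of the $\dd\lambda_j$. By~\eqref{eq:initial}, the $\bar F$-span of $T(L')$ contains an element equal to $(\xi\cdot\epsilon)^k$ modulo terms of degree $>k$. Let $\sum p_\alpha\partial^\alpha$ be an operator of order $k$ that kills $L'$; note that $k\geq1$ because $L'\ne0$. The linear form $\epsilon^\alpha\mapsto\alpha!\,p_\alpha$ vanishes on $T(L')$. Its value on the element above is $k!$ times the principal symbol at $\xi$. Hence $\xi\in\Char L'$.

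\emph{Growth.} Renumber the $t_i$ so that $J=\det(\partial_i\lambda_j)_{i,j\le l}\ne0$, and put $M=\binom{k+l}{l}$. Consider the $M\times M$ matrix of the coefficients in the $\Phi(f_\beta)$ of the monomials of degree $\le k$ in $\epsilon_1,\dots,\epsilon_l$. By~\eqref{eq:initial}, its determinant is a nonzero rational multiple of
\[\big(\psi(\lambda)^{k+d+1}c_{\lambda,\gamma}\big)^M\,J^{kM/(l+1)}.\]
The last factor is the determinant of the passage from monomials in $y$ to monomials in $\epsilon$.

Extend the $\m$-adic order to a valuation $\nu$ of $\bar F$. The determinant has valuation at most $CkM$, with $C\in\mathbb N$ independent of $k$. The coefficients of the $f_\beta$ have valuation $\ge0$. By multilinearity there are therefore $u_1,\dots,u_M\in L'$ such that
\[\nu\big(\det(\partial^\alpha u_i)\big)\le CkM,\qquad\text{where }\alpha\in\mathbb N^l,\ |\alpha|\le k.\]
Suppose that $h_{L'}((2C+1)k)\le M/2$. After a change of the $u_i$ by an element of $\GL_M(\C)$, at least half of them have order $>(2C+1)k$. Their derivatives of order $\le k$ have order $>2Ck$. The determinant then has order $>CkM$, a contradiction. So $h_{L'}((2C+1)k)>\frac12\binom{k+l}{l}$ for all $k\geq1$. Since $h_{L'}$ is non-decreasing, the lemma follows.
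\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:alg}]
Shirshov's height theorem~\cite{Shi} states that a finitely generated algebra with a polynomial identity is spanned by the products $a_1^{n_1}\cdots a_l^{n_l}$, with $l$ bounded and the $a_j$ in a fixed finite set. It applies to subalgebras of $M_N(O)$. Hence the images of finitely many maps $\phi$, with $b_j=1$, span a dense subspace of $L$. By~\eqref{eq:jordan}, $\Char L$ is contained in the union of the varieties $\Char(\C[\mu]\,w_{\mu,\alpha})$ with $w_{\mu,\alpha}\ne0$.

The ring $\C[\mu]$ is killed by all derivations orthogonal to the $\dd\mu_j$, so such a variety lies in the span of the $\dd\mu_j$. As $w_{\mu,\alpha}\neq0$, \eqref{eq:chain} gives a chain $I$ such that $\mu_j$ is an eigenvalue of $a_j$ on $W_{i_j}$ for each $j$. The span is then contained in $\Omega_I$. This proves one inclusion.

Conversely, $0\in\Char L$ since $L\ne0$. Let $I$ be a chain with $l=\dim\Omega_I>0$. Choose a basis $\dd\lambda_1,\dots,\dd\lambda_l$ of $\Omega_I$ in which $\lambda_j$ is an eigenvalue of some $a_j\in\A$ on a factor $W_{\iota_j}$ of $I$. Order it so that $(\iota_1,\dots,\iota_l)$ is obtained from $I$ by omitting and repeating terms. By~\eqref{eq:chain}, $\pi_{1,\lambda_1}\B\cdots\B\pi_{l,\lambda_l}W\ne0$. Since $\A$ spans $\B$ and $L$ spans $W$, we can choose $b_j\in\A$ and $v\in L$ with $w_{\lambda,0}\ne0$. Lemma~\ref{lm:wronskian} gives $\Omega_I\subset\Char L$ and $h_L(k)\ge ck^l$ for large $k$. Together with~\eqref{eq:upper}, this completes the proof.
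\end{proof}

\subsection{Isomonodromic deformations}

As in \cite{BCD}, an \emph{isomonodromic deformation} of a connection with parameters is an extension to a flat rational connection along the inverse image of a foliation of $S$. The latter is its foliation of isomonodromic paths.

Let $V=\Lie\G_0\otimes\bar E$. Let $V_i$ be its distinct composition factors under $\G_0$, with characters $\chi_i$. Each $V_i$ corresponds to an absolutely irreducible subquotient $\mathcal V_i$ of the adjoint connection, defined over a finite extension of $E$. The following trace criterion is a variant of the characterization of isomonodromy in \cite{CS,GO}.

\begin{Lemma}\label{lm:iso}
The connection $\mathcal V_i$ has a biggest foliation of isomonodromic paths, namely
\[\F_i=\Big\{\delta\in\textstyle\bigoplus_j\bar E\,\partial_j\ :\ \delta(\chi_i(g))=0\text{ identically on }\G\Big\}.\]
\end{Lemma}

\begin{proof}
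We extend the constants to $\bar E$. Let $Y$ be a fundamental matrix of $\mathcal V_i$, invertible over $\bar E[[x]]$, on which $g\in\G$ acts by $Y\mapsto Yg_i$, with $g_i\in\GL(V_i)$. Call $\delta-Z$ a \emph{lift} of $\delta$ if $Z$ is a rational matrix and $\delta-Z$ commutes with the connection. Commutation means that $Z=(\delta Y-Yc)Y^{-1}$ with $c\in\End(V_i)$. By the Galois correspondence, this matrix is rational if and only if
\[\delta g_i=g_ic-cg_i\qquad\text{on }\G.\]
Taking traces, we see that only elements of $\F_i$ have lifts.

Let $\delta\in\F_i$. As the jet of $g$ runs over $\G_1(\bar E)$, the elements $g_i+\varepsilon\,\delta g_i$ span a subalgebra of $\End(V_i)[\varepsilon]/(\varepsilon^2)$. By Burnside's theorem it maps onto $\End(V_i)$. The kernel is a sub-bimodule of $\varepsilon\End(V_i)$ made of traceless matrices, so it is zero. The subalgebra is therefore the graph of a derivation of $\End(V_i)$. This derivation is inner, so $\delta$ has a lift.

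By Schur's lemma the lift is unique up to a scalar in $\bar E$. Normalize it by $\tr Z|_{x=0}=0$. Linear combinations and brackets of normalized lifts are normalized lifts. Hence $\F_i$ is a foliation, and the lifts form a flat extension of $\mathcal V_i$.
\end{proof}

\begin{Theorem}\label{th:main}
Let $\D$ be a principal connection with parameters in $S$, with any linear algebraic structural group and with $V\ne0$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] We have
\[\Char\Gal_\infty(\D)=\bigcup_{(i_1,\dots,i_l)\ \text{\rm chain of }V}(\F_{i_1}\cap\dots\cap\F_{i_l})^\perp.\]
In particular, for large $k$, $\dim\Gal_k(\D)$ is a polynomial in $k$ whose degree $q$ is the largest codimension of these intersections.
\item[$(b)$] For every $s\in S$ there is an integer $q(s)\le q$ such that $1+\dim H_{s,k}\asymp k^{q(s)}$.
\item[$(c)$] We have $q(s)=q$ on a dense Zariski open subset of $S$. This holds on all of $S$ if $\rho$ is a locally trivial topological fibration and the connections $\D_s$ have regular singularities.
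\end{itemize}
\end{Theorem}

\begin{proof}
A Lie algebra with generators $v_1,\dots,v_p$ is generated by them as a module over the associative algebra generated by the $\ad v_j$. So, by Lemma~\ref{lm:fg}, Proposition~\ref{pr:alg} applies to $\A=\A_s$ and $L=\h_s$ whenever $\h_s\ne0$. Here $h_L(k)=\dim H_{s,k}$. We get the estimate in~(b) with $q(s)=\dim\Char\h_s$, or with $q(s)=0$ if $\h_s=0$. By Lemma~\ref{lm:generic}, $q(s)\le\dim\Char\G$.

Now let $s$ be non-degenerate, and write $\bar V=V\otimes\bar F$. The equations of order $0$ show that $\B=\bar F\A_s$ is the span of $\Ad\G_0(\bar F)$. So the $\B$-submodules of $\bar V$ are its $\G_0$-submodules. The condition $\delta\chi_i=0$ is a linear equation of order $\le1$ in $\Ad g$. By Lemma~\ref{lm:iso}, the space $\Omega_i$ attached to $V_i\otimes\bar F$ is therefore $\F_i^\perp\otimes\bar F$.

By Proposition~\ref{pr:nondeg} we can take $s$ both non-degenerate and very general. By Lemma~\ref{lm:generic}, $\h_s$ then spans $\bar V$ and has the same characteristic variety as $\G$. Proposition~\ref{pr:alg} gives~(a), and this completes~(b) as well.

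For (c), let $s$ be any non-degenerate point, and $W=\bar F\h_s\subset\bar V$. It is a $\G_0$-submodule, hence an ideal of $\bar V$. Thus $\ad\h_s$ kills $\bar V/W$. The identity component of $H_s$ has finite index. For $g$ in it, $\Ad g-1$ lies in the closure of the non-unital algebra generated by $\ad\h_s$, as one sees at each finite order. So $H_s$ acts on $\bar V/W$ through a finite group, and $\Omega_i=0$ for every composition factor of $\bar V/W$.

If $\Omega_i\ne0$, it follows that $e_i\bar V\subset W$, and so $e_i\bar V=e_ie_i\bar V=e_iW$. Hence $\bar V$ and $W$ have the same chains made of such indices. The other indices contribute nothing to $\Omega_I$. Therefore $q(s)=q$, and Proposition~\ref{pr:nondeg} gives~(c).
\end{proof}

\begin{Corollary}[{\cite[Theorem~3.23]{BCD}}]\label{cor:simple}
Assume that $G$ is connected and simple and that the Galois group of $\D$ is the full gauge group. Then $\D$ has a biggest isomonodromic deformation $\tilde\D$, and $\Gal_\infty(\D)$ is its group of gauge symmetries.
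\end{Corollary}

\begin{proof}
Here $V=V_1$, and $\mathcal V_1$ is the adjoint connection. The $G$-equivariant projection $\End(\Lie G)\to\ad\Lie G$ turns the lifts of Lemma~\ref{lm:iso} into $G$-invariant lifts to $P$. These are unique, because $\mathcal V_1$ has no nonzero rational horizontal section. They therefore form a flat connection $\tilde\D$ over $\F_1$, which contains every isomonodromic deformation.

For $\xi\in\F_1^\perp$, consider the $v\in V$ such that $\xi^k\otimes v$ lies in the kernel of $\Lie\G_k\to\Lie\G_{k-1}$ for all $k\geq1$. They form a submodule of $V$. It is nonzero by Theorem~\ref{th:main}(a), so it is $V$. Thus $\dim\G_k\ge\binom{k+q}{q}\dim G$. The $k$-jets of gauge symmetries of $\tilde\D$ form a connected group of exactly this dimension. It contains $\G_k$ by \cite[Lemma~3.22]{BCD}, so the two groups are equal.
\end{proof}

\begin{Example}[intersections are needed]
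Let $t_0=0$, let $J$ be the nilpotent Jordan block of size $m+1$, and consider
\[\frac{\partial U}{\partial x}=\left(\frac{\operatorname{diag}(t_0,\dots,t_m)}{x}+\frac{J}{x-1}\right)U.\]
For very general $t$, the monodromy at $0$ generates a dense subgroup of a torus of dimension $m$, and the monodromy at $1$ is regular unipotent. So $\G_0$ is isomorphic to a Borel subgroup of ${\rm PGL}_{m+1}$. The nontrivial factors of $V$ are the roots $(i,j)$, $i<j$. Each is isomonodromic along the hypersurfaces $t_i-t_j={\rm const}$. Their chains are the nested families of intervals $[i,j]$. The chain $[0,m]\supset\dots\supset[0,1]$ gives $q=m$, although every $\F_i$ has codimension at most one.
\end{Example}

\begin{Example}[the leading coefficient is not determined]\label{ex:mult}
For $l\ge2$, consider the rank two system satisfied by $x^{t_1}$ and $y$, where
\[\frac{\partial y}{\partial x}=x^{t_1}\sum_{j=1}^l\frac{t_2^j}{x-j}.\]
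The loop around $j$ acts as the translation by $2\pi{\rm i}\,j^{t_1}t_2^j$. The loop around $0$ acts as an affine map with multiplier ${\rm e}^{2\pi{\rm i}t_1}$. The group $\G_0=\mathbb G_m\ltimes\mathbb G_a$ and the connections $\mathcal V_i$ do not depend on $l$. The system has no isomonodromic direction, since ${\rm e}^{2\pi{\rm i}t_1}$ and $2^{t_1}t_2$ are independent conjugation invariants of the monodromy.

At a very general $s=(s_1,s_2)$, the translations in the monodromy group span a dense subspace of $\sum_{j=1}^l\C[[t_1-s_1]]\,t_2^j$, and the quotient by them is cyclic. By Schlesinger's density theorem, $\dim\G_k=lk+O(1)$. This depends on $l$.
\end{Example}

\begin{Example}[the exponent can drop]\label{ex:deg}
Consider $\partial y/\partial x=(1-t/x)^t/(x-1)$ on $B=\{x\ne0,1,t\}$. Again $\G_0=\mathbb G_m\ltimes\mathbb G_a$. The nontrivial factor has monodromy ${\rm e}^{\pm2\pi{\rm i}t}$, so $q=1$. At $t=0$ we have $(1-t/x)^t\in\C[1/x][[t]]$. All Taylor coefficients of the solutions lie in $\C(x,\log x,\log(x-1))$, and $q(0)=0$.
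\end{Example}

\section{Gauss hypergeometric equation}\label{sec:4}

\subsection{The trace algebra}

For simple groups the constants in Theorem~\ref{th:main}(b) can be read from the traces. The following lemma is in the spirit of Pink's theorem on compact subgroups~\cite{Pink}. Its proof uses Razmyslov's device of absorbing traces into Capelli polynomials~\cite{Raz}.

Put $V_F=\Lie\G_0\otimes_EF$. The traces of the elements of $\A_s$ on $V_F$ lie in $F$ and are integral over $O$, so they lie in $O$. Let $\mathcal T\subset O$ be the closed $\C$-algebra they generate.

\begin{Lemma}\label{lm:trace}
Assume that $V$ is a simple Lie algebra of dimension $d$, that $q\ge1$, and that $s$ is non-degenerate. Then there is $k_0$ such that, for $k\geq k_0$,
\[d\,h_{\mathcal T}(k-k_0)\le\dim H_{s,k}\le d\,h_{\mathcal T}(k+k_0).\]
\end{Lemma}

\begin{proof}
The image $\A$ of $\A_s$ in $\End(V_F)$ spans this algebra over $F$, and $\h_s\ne0$ because $q(s)=q$. The Capelli polynomial
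\[c(a_1,\dots,a_{d^2};b)=\sum_\sigma\operatorname{sgn}(\sigma)\,b_0a_{\sigma(1)}b_1\cdots a_{\sigma(d^2)}b_{d^2}\]
is not identically zero on $\End(V_F)$. It alternates in $d^2$ arguments from a space of dimension $d^2$, so $\sum_jc(\dots,aa_j,\dots;b)=d\,\tr(a)\,c(a_1,\dots,a_{d^2};b)$. Its values on $\A$ thus span, over $\C$, a nonzero ideal $\mathcal C$ of $\A$ that is stable under multiplication by traces.

Since $F\mathcal C=\End(V_F)$, the space $\mathcal C\h_s\subset\h_s$ contains a basis $(v_j)$ of $V_F$. Since $\h_s$ is closed, $\mathcal Tv_j\subset\h_s$. The Killing form maps $\h_s\times\h_s$ into $\mathcal T$, because $\ad\h_s\subset\A_s$. With $(v_j^*)$ the dual basis, we obtain
\[\textstyle\bigoplus_j\mathcal Tv_j\subset\h_s\subset\bigoplus_j\mathcal Tv_j^*.\]
The order of a vector differs by a bounded amount from the least order of its coordinates in a fixed basis. The inequalities follow.
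\end{proof}

\subsection{Computation of the transcendence degree}

Consider the equation
\[x(1-x)u''+(\gamma-(\alpha+\beta+1)x)u'-\alpha\beta u=0,\]
with exponent differences $\theta_0=1-\gamma$, $\theta_1=\gamma-\alpha-\beta$ and $\theta_\infty=\alpha-\beta$. Its generic parameterized Galois group is computed in \cite[Section~4]{BCD}.

\begin{Theorem}
Let $s=(\alpha,\beta,\gamma)$ be any point of $\C^3$. Suppose that exactly $a$ of the three exponent differences lie in $\mathbb Z$ and exactly $b$ lie in $\frac12+\mathbb Z$. Put $e=2^{a+\max(b-1,0)}$. Then the derivatives of order $\le k$ of $U$ with respect to the parameters, taken at $s$, generate over $\C(x)$ a field of transcendence degree
\[\frac{k^3}{2e}+O(k^2).\]
\end{Theorem}

\begin{proof}
The Taylor coefficients of $\det U$ lie in the field generated by its value at $s$, $\log x$ and $\log(1-x)$. They contribute at most $3$, so we may pass to the projective connection. Its generic Galois group is ${\rm PGL}_2$, and $q=3$. By Proposition~\ref{pr:nondeg} every $s$ is non-degenerate. By Schlesinger's theorem, $\mathcal T$ is topologically generated by the adjoint traces of the monodromy.

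Lift the local monodromies at $0$ and $1$ to $M_0,M_1\in{\rm SL}_2(O)$. Up to sign, the traces $X,Y,Z$ of $M_0$, $M_1$, $M_0M_1$ are the $2\cos\pi\theta_i$. The adjoint trace of a word $w$ in $M_0,M_1$ is $\tr(w)^2-1$. By Fricke's theorem this is a polynomial in $X,Y,Z$, and it is unchanged when the signs of $M_0,M_1$ are changed. So it lies in $\C[X^2,Y^2,Z^2,XYZ]$. The words $M_0$, $M_1$, $M_0M_1^{\pm1}$ give all of this ring, since $\tr(M_0M_1^{-1})=XY-Z$.

Put $u_i=\theta_i-\theta_i(s)$. The closed algebra generated by $\cos^2\pi\theta_i$ is $\C[[u_i^2]]$ if $2\theta_i(s)\in\mathbb Z$, and $\C[[u_i]]$ otherwise. The function $\cos\pi\theta_i$ is a unit of this algebra, except when $\theta_i(s)\in\frac12+\mathbb Z$, in which case it is $u_i$ times a unit. Hence $\mathcal T$ is topologically spanned by the monomials in $u$ whose exponents are even at the $a$ integer places and of equal parity at the $b$ half-integer places. Thus $h_{\mathcal T}(k)=k^3/(6e)+O(k^2)$. Lemma~\ref{lm:trace}, with $d=3$, gives the result.
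\end{proof}

\appendix
\section{Formal and rational linear relations}\label{ap}

\subsection{Invariant lines in one variable}

For $s\in S$ write $\mathcal R=\C(z)[[t]]$, with $t$ centered at $s$. A bar over a series denotes reduction modulo $\m$.

\begin{Lemma}\label{lm:line}
Let $A\in M_N(E(z))$. For all $s$ in a dense Zariski open subset of $S$, every line of $(\Frac\mathcal R)^N$ that is stable under $\partial_z-A$ contains a nonzero vector of $O[z]^N$.
\end{Lemma}

\begin{proof}
\emph{The open set.} We freely replace $S$ by a nonempty variety \'etale over it. We may assume that the finite poles of $A$ are functions $p_j\in\C[S]$, pairwise distinct at each point, and that $A$ has entries in $\C[S][z,\prod(z-p_j)^{-1}]$.

At each $p_j$ and at $\infty$, apply the Hukuhara--Turrittin theorem \cite[Chapter~3]{PS}. For a suitable root $w$ of $z-p_j$, or of $1/z$, a gauge transformation over $\bar E((w))$ brings the system to the form
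\[w\partial_w-\operatorname{diag}(\varphi_1,\dots,\varphi_N)-\Lambda(w),\qquad\varphi_i\in w^{-1}\bar E[w^{-1}],\]
where $\Lambda$ has no pole. The set of the $\varphi_i$ is stable under the deck transformations $w\mapsto\zeta w$. Truncating the gauge matrix at a high order preserves this form. So we may assume that it lies in $\GL_N(\C[S]((w)))$ and that the $\varphi_i$ and $\Lambda$ have coefficients in $\C[S]$. We may also assume that each nonzero $\varphi_i-\varphi_j$ has an invertible leading coefficient.

Fix any $s\in S$. For $p\in\mathbb P^1(\C)$ let $z_p$ be $z-p_j$ if $p=p_j(s)$, $1/z$ if $p=\infty$, and $z-p$ otherwise. We have an embedding $\mathcal R\subset\C((z_p))[[t]]$. At the points of the last kind, which we call ordinary, we take $w=z_p$, $\varphi_i=0$ and $\Lambda=wA$.

\emph{Normalization of a generator.} The ring $\mathcal R$ is factorial, so the line has a generator $v\in\mathcal R^N$ with coprime entries. Then $\partial_zv-Av=av$ with $a\in\mathcal R$. At $p$, write $a\,\dd z=b\,\dd w/w$. In the local gauge,
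\begin{equation}\label{eq:local}
\big(w\partial_w-\operatorname{diag}(\varphi_j+b)-\Lambda\big)v=0.
\end{equation}
A nonzero coefficient of $v$ of lowest degree in $t$ solves the reduction of~\eqref{eq:local} modulo $\m$. Looking at a component $i$ of least order in $w$, we see that $\bar\varphi_i+\bar b$ has no pole. As $\bar b$ is invariant under deck transformations, so is $\bar\varphi_i$. Reduction is injective on the set of the $\varphi_j$, so $\varphi_i$ is invariant too. Hence $\eta_p=\varphi_i\,\dd w/w$ is the differential of an element of $O[1/z_p]$. It is zero at ordinary points.

The form $\omega=a\,\dd z+\sum_p\eta_p$ has only simple poles modulo $\m$. Let $f_p\in z_p^{-1}\C[z_p^{-1}][[t]]$ be the primitive of its terms of order $\le-2$ in $z_p$. Then $f_p\in\m\mathcal R$, and modulo each power of $\m$ only finitely many $f_p$ are nonzero. Replace $v$ by $\exp(-\sum f_p)\,v\in\mathcal R^N$. Now $\omega$ has at most a simple pole in each coordinate $z_p$. In other words, $\beta=\varphi_i+b\in O[[w]]$ at every $p$.

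\emph{Bound on the poles.} Reduce \eqref{eq:local} modulo $\m^{k+1}$, with $k$ large enough that $v$ does not vanish. Then $v$ becomes a Laurent series, with leading term $v_0w^{-\kappa}$, say. In the rows with $\varphi_j\ne\varphi_i$, the leading coefficient of $\varphi_j-\varphi_i$ is a unit, so the $j$-th component of $v_0$ vanishes. The other rows give
\[(\kappa+\Lambda'(0)+\beta(0))\,v_0=0,\]
where $\Lambda'$ is the corresponding diagonal block of $\Lambda$. So $-\kappa$ is an eigenvalue of the complex matrix $\bar\Lambda'(0)+\bar\beta(0)$. Thus $\kappa$ is bounded independently of $k$, and the same is true of the pole order in the original gauge. At an ordinary point where $\bar a$ has no pole, $\kappa=0$.

Multiply $v$ by a suitable finite product of the $z_p$, $p\ne\infty$. Its coefficients with respect to $t$ then have no finite pole and have bounded order at $\infty$. Hence $v\in O[z]^N$.
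\end{proof}

\subsection{Linear independence}

\begin{Proposition}\label{pr:indep}
Let $y_1,\dots,y_N\in\C[S][[x]]$ be linearly independent over $K$, and assume that their $K$-span is stable under the $\partial/\partial x_i$. Then, for all $s$ in a dense Zariski open subset of $S$, they are linearly independent over $K_s[[t]]$.
\end{Proposition}

\begin{proof}
Suppose first that $K=E(z)$, with $z=x_1$. The relations over $\Frac\mathcal R$ form a subspace that is stable under the dual system. Apply Lemma~\ref{lm:line} to all exterior powers of this system. For $s$ in a dense open set, the subspace of relations is then defined over $F(z)$. If it is nonzero, there is a relation with coefficients in $O[z]$, which holds in $F[[z]]$. Since $E[[z]]\otimes_EF\to F[[z]]$ is injective, there is a relation over $E[z]$, a contradiction.

Next suppose that $K=E(x)$. Substitute $x=zu$, with new parameters $u\in\C^r$. The series $y_i(zu)$ are independent over $E(u,z)$. Indeed, a polynomial relation splits into homogeneous ones for the grading $\deg u_j=1$, $\deg z=-1$, and in a homogeneous relation we can set $z=1$. The first case gives a dense open subset of $S\times\C^r$. Let $s$ lie in its projection, and suppose there is a nontrivial relation over $\C(x)[[t]]$. Choose $u_0$ outside the zeros of its countably many denominators, with $(s,u_0)$ in the open subset. The substitution gives a nontrivial relation over $\C(z)[[t,u-u_0]]$, a contradiction.

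In general, choose a basis $(\vartheta_j)$ of $K$ over $E(x)$ inside $\C[B]$. There is a nonzero $f\in\C[S][x]$ such that $(\vartheta_j)$ is a basis of $\C[B][1/f]$ over $\C[S][x,1/f]$. If $f(s,\cdot)\ne0$, it is a basis of $K_s$ over $\C(x)$, hence of $K_s[[t]]$ over $\C(x)[[t]]$. Apply the previous case to the products $\vartheta_jy_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:nondeg}]
Let $\varrho(g)$ be the matrix of $\Ad g+\sum_j\epsilon_j\partial_j(\Ad g)$ acting on $\mathfrak{gl}_n\otimes\C[\epsilon]/(\epsilon)^2$, and let $N$ be its size. The map $\varrho$ is multiplicative, and $Y=\varrho(U)$ is a fundamental matrix of a system over $\C[B]$. Let $d$ be the dimension of the linear span of $\varrho(\G)$, and $d_s\le d$ that of the $F$-span of $\varrho(H_s)$. The point $s$ is non-degenerate if and only if $d_s=d$.

By the torsor theorem of Picard--Vessiot theory, the entries of $Y$ span a $K$-space of dimension $d$. By Proposition~\ref{pr:indep}, for $s$ in a dense open set their module of relations over $K_s[[t]]$ has rank at most $N^2-d$. We show that its rank is at least $N^2-d_s$.

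The $O$-module $\mathcal N=\{c\in M_N(O) : \tr(c\varrho(g))=0\text{ for all }g\in H_s\}$ has rank $N^2-d_s$. It is stable under multiplication by $\varrho(H_s)$. So the $\mathcal L_s[[t]]$-module $\mathcal P$ generated by $\mathcal NY^{-1}$ has the same rank and is stable under the Galois group. Each $C\in\mathcal P$ satisfies $\tr(CY)=0$.

The image of $\mathcal P$ modulo $\m^{k+1}$ is a Galois stable $\mathcal L_s$-space. Its reduced echelon basis is fixed by the Galois group, so this image is spanned by its subspace $\mathcal P_k$ of vectors defined over $K_s$. The maps $\mathcal P_{k+1}\to\mathcal P_k$ are onto. By Krull's theorem all submodules of $M_N(\mathcal L_s[[t]])$ are closed, so $\varprojlim\mathcal P_k$ lies in $\mathcal P$ and generates it. This gives $N^2-d_s$ independent relations over $K_s[[t]]$. Hence $d_s=d$ on the open set.

Finally, assume that $\rho$ is a locally trivial fibration and that the singularities are regular, and let $s$ be any point. The monodromy matrices $M_\gamma(t)$, for $\gamma\in\pi_1(B_s,\tau(s))$, are holomorphic on a fixed ball around $s$, and their Taylor series lie in $H_s$. Take a very general $s'$ in the ball. The $1$-jets of the $M_\gamma$ at $s'$ form the monodromy group of the first prolongation of $\D$ on $B_{s'}$. For regular singular connections the monodromy group is Zariski dense in the Galois group \cite{Del,Katz}. As in Lemma~\ref{lm:generic}, the matrices $\varrho(M_\gamma)(s')$ therefore span a space of dimension $d$. So some $d\times d$ minor formed from the entries of the $\varrho(M_\gamma)$ is a nonzero holomorphic function on the ball. Its Taylor series at $s$ is nonzero, and $d_s=d$.
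\end{proof}

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{Arr} Arreche C.E., Computation of the unipotent radical of the differential Galois group for a parameterized second-order linear differential equation, \emph{Adv. in Appl. Math.} \textbf{57} (2014), 44--59.
\bibitem{BBL} Belov A.Ya., Borisenko V.V., Latyshev V.N., Monomial algebras, \emph{J. Math. Sci.} \textbf{87} (1997), 3463--3575.
\bibitem{BCD} Bl\'azquez-Sanz D., Casale G., D\'iaz Arboleda J.S., Differential Galois theory and isomonodromic deformations, \emph{SIGMA} \textbf{15} (2019), 055, arXiv:1810.08566.
\bibitem{CD} Casale G., Davy D., Sp\'ecialisation du groupo\"ide de Galois d'un champ de vecteurs, arXiv:2004.09122.
\bibitem{Cas} Cassidy P.J., The classification of the semisimple differential algebraic groups and the linear semisimple differential algebraic Lie algebras, \emph{J. Algebra} \textbf{121} (1989), 169--238.
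\bibitem{CS} Cassidy P.J., Singer M.F., Galois theory of parameterized differential equations and linear differential algebraic groups, \emph{IRMA Lect. Math. Theor. Phys.} \textbf{9} (2007), 113--155.
\bibitem{Del} Deligne P., \'Equations diff\'erentielles \`a points singuliers r\'eguliers, \emph{Lecture Notes in Math.}, Vol.~163, Springer, 1970.
\bibitem{FW} Feng R., Wibmer M., Differential Galois groups, specializations and Matzat's conjecture, arXiv:2209.01581.
\bibitem{GZ} Giambruno A., Zaicev M., On codimension growth of finitely generated associative algebras, \emph{Adv. Math.} \textbf{140} (1998), 145--155.
\bibitem{GGO} Gillet H., Gorchinskiy S., Ovchinnikov A., Parameterized Picard--Vessiot extensions and Atiyah extensions, \emph{Adv. Math.} \textbf{238} (2013), 322--411.
\bibitem{GO} Gorchinskiy S., Ovchinnikov A., Isomonodromic differential equations and differential categories, \emph{J. Math. Pures Appl.} \textbf{102} (2014), 48--78.
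\bibitem{HMO} Hardouin C., Minchenko A., Ovchinnikov A., Calculating differential Galois groups of parametrized differential equations, with applications to hypertranscendence, \emph{Math. Ann.} \textbf{368} (2017), 587--632.
\bibitem{HTT} Hotta R., Takeuchi K., Tanisaki T., $D$-modules, perverse sheaves, and representation theory, Birkh\"auser, 2008.
\bibitem{Katz} Katz N.M., On the calculation of some differential Galois groups, \emph{Invent. Math.} \textbf{87} (1987), 13--61.
\bibitem{Kiso} Kiso K., Local properties of intransitive infinite Lie algebra sheaves, \emph{Japan. J. Math.} \textbf{5} (1979), 101--155.
\bibitem{Lan} Landesman P., Generalized differential Galois theory, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 4441--4495.
\bibitem{MO} Minchenko A., Ovchinnikov A., Calculating Galois groups of third order linear differential equations with parameters, arXiv:1611.01784.
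\bibitem{MOS1} Minchenko A., Ovchinnikov A., Singer M.F., Unipotent differential algebraic groups as parameterized differential Galois groups, \emph{J. Inst. Math. Jussieu} \textbf{13} (2014), 671--700.
\bibitem{MOS2} Minchenko A., Ovchinnikov A., Singer M.F., Reductive linear differential algebraic groups and the Galois groups of parameterized linear differential equations, \emph{Int. Math. Res. Not.} (2015), 1733--1793.
\bibitem{Pink} Pink R., Compact subgroups of linear algebraic groups, \emph{J. Algebra} \textbf{206} (1998), 438--504.
\bibitem{PS} van der Put M., Singer M.F., Galois theory of linear differential equations, Springer, 2003.
\bibitem{Raz} Razmyslov Yu.P., Identities of algebras and their representations, Amer. Math. Soc., 1994.
\bibitem{Shi} Shirshov A.I., On rings with identity relations, \emph{Mat. Sb.} \textbf{43} (1957), 277--283.
\end{thebibliography}

\end{document}
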